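# Charged Higgs boson decay $H^\pm\to W^\pm Z$ at two loops in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-loop QCD correction to the loop-induced decay $H^\pm\to W^\pm Z$, which has so far been known only at one loop. We work in the gaugeless limit with a massless bottom quark and keep the exact dependence on $m_{H^\pm}/m_t$. In this limit our result is the complete $O(\alpha_s)$ correction in the Two Higgs Doublet Model (2HDM), and the gluonic correction to the quark loop in the Minimal Supersymmetric Standard Model (MSSM). The amplitude is obtained in closed form. It reproduces the two-loop $\rho$ parameter at low energy and the heavy-quark factorization formula at the $t\bar b$ threshold. For $m_{H^\pm}$ between $2m_t$ and $6m_t$, with the top pole mass and $\alpha_s=0.1$, the correction lowers the top-induced width by 14–47% and its ratio to $\Gamma(H^\pm\to tb)$ by 25–35%.

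## I. Introduction

The scalar sector of the Standard Model has a single Higgs doublet. The 2HDM and the MSSM have two, and therefore predict a charged Higgs boson $H^\pm$. A heavy $H^\pm$ usually decays to $tb$, a channel with large backgrounds. The mode $H^\pm\to W^\pm Z$ is much cleaner. It is absent at tree level in doublet models [1] but present in triplet models, so its rate can distinguish between them.

The one-loop amplitude was first computed in Refs. [2,3]. Ref. [4] studied its enhancement by the breaking of custodial symmetry, and Ref. [5] discussed the term quadratic in $m_t$. Arhrib, Benbrik and Chabab [6] gave a complete one-loop analysis in an on-shell scheme. They found branching ratios up to $10^{-3}$ in the MSSM and $10^{-2}$ in the 2HDM. The calculation was later extended to the aligned 2HDM [7] and to the general 2HDM with CP violation [8,9].

All these results are of leading order. This matters because the top-induced width carries a prefactor $m_t^8$, and at one loop nothing specifies which top mass is meant. Replacing a pole mass of 172.5 GeV by a running mass of 163 GeV changes this prefactor by a factor of about 1.6. QCD corrections are available for $H^\pm\to tb$ [10], for $H^\pm\to Wb\bar b$ [11] and for the neutral modes $H\to\gamma\gamma,Z\gamma$ [12]. Master integrals for the related $HWW$ and $ZWW$ vertices are given in Ref. [13]. To our knowledge, the correction to $H^\pm\to W^\pm Z$ has not been computed.

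Here we derive it analytically in the gaugeless limit, where $m_{W,Z}$ are neglected relative to $m_t$ and $m_{H^\pm}$. Section II describes the amplitude and its renormalization and states the result. Section III gives three checks and numerical values, and Section IV concludes. The full derivation is in the appendices.

## II. Charged Higgs decay: $H^\pm\to W^\pm Z$

### A. Structure of the amplitude

Let $\varsigma$ be the ratio of the $H^\pm$ and Goldstone couplings to the top quark. In the MSSM and in the 2HDM of types I and II, $\varsigma=\cot\beta$. We neglect all other quark Yukawa couplings.

We take $g,g'\to0$ at fixed $v=246$ GeV. Only the longitudinal amplitude survives, and it equals the Goldstone amplitude $H^+(p)\to G^+(q)G^0(k)$ with $q^2=k^2=0$ [14]. Up to a phase, its quark-loop part is

$$
\mathcal M_t=\frac{3\varsigma\, m_t^4}{8\pi^2v^3}\,f(x),\qquad f=f_0+\kappa f_1,\qquad x=\frac1z=\frac{m_{H^\pm}^2}{m_t^2},\qquad \kappa=\frac{C_F\alpha_s}{4\pi}=\frac{\alpha_s}{3\pi}. \tag{1}
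$$

The width is $|\mathcal M|^2/(16\pi m_{H^\pm})$, where $\mathcal M$ also includes the loops of colourless particles. Those receive no $O(\alpha_s)$ correction.

Reducible diagrams do not contribute to Eq. (1). We define the Higgs basis at the minimum of the full potential, so tadpoles vanish. In this basis no gauge-invariant potential contains a cubic coupling of $G^0$ to two charged scalars. Mixing on the charged legs therefore multiplies a vanishing tree vertex. Mixing of $G^0$ with a neutral Higgs boson vanishes at $k^2=0$ by the Goldstone theorem.

At one loop this leaves a single triangle, with two top lines and one bottom line. It gives

$$
f_0=\sum_{n\ge1}\frac{x^n}{n^2(n+1)}=\mathrm{Li}_2(x)-\mathcal B,\qquad \mathcal B=\sum_{n\ge1}\frac{x^n}{n(n+1)}=1+\frac{1-x}{x}\ln(1-x). \tag{2}
$$

At two loops there are six diagrams: a gluon corrects one of the three vertices or one of the three propagators.

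### B. On-shell renormalization

We use $d=4-2\epsilon$, the Feynman gauge for the gluon, and an anticommuting $\gamma_5$. There are only two independent external momenta, so parity-odd traces drop out. We set $\mu=m_t$.

At this order only the top mass is renormalized. With $m_t$ the pole mass,

$$
m_t^{\rm bare}=m_t\left[1-\kappa\left(\frac3\epsilon+4\right)\right], \tag{3}
$$

both in the propagators and in the three Yukawa couplings. After the mass subtraction, each vertex subgraph has a pole $4\kappa/\epsilon$, each self-energy $-\kappa/\epsilon$, and each Yukawa counterterm $-3\kappa/\epsilon$. These cancel.

Every trace requires a mass insertion, so the overall divergence of a diagram is at most logarithmic and is independent of $x$. Moreover $f(0)=0$, because the vertex at zero momentum is a derivative of a gauge-invariant potential. We may therefore insert the renormalized subgraphs into a four-dimensional integral and discard all terms independent of $x$.

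### C. Two-loop amplitude

Write $\bar n=n+1$ and $S_a=\sum_{j=1}^n j^{-a}$, and define

$$
E(x)=\frac{\zeta_2+2\,\mathrm{Li}_2(x)}{1+x}=\sum_{n\ge0}E_nx^n,\qquad E_n=2\sum_{j\ge1}\frac{(-1)^{j-1}}{(n+j)^2}. \tag{4}
$$

Our main result is $f_1=\sum_{n\ge1}c_nx^n$, with

$$
\begin{aligned}
c_n={}&S_1\left(-\frac8{n^3}+\frac{14}{n^2}-\frac{10}n+\frac{14}{\bar n}-\frac8{\bar n^2}-\frac4{n+2}\right)+S_2\left(\frac6{n^2}-\frac2n+\frac1{\bar n}\right)\\
&+E_n\left(1+\frac2{n^2}+\frac3n-\frac7{\bar n}-\frac2{\bar n^2}\right)+\zeta_2\left(\frac4{n^2}-\frac{10}n+\frac{11}{\bar n}+\frac2{\bar n^2}\right)\\
&-\frac2{n^4}-\frac{18}{n^3}+\frac{21}{n^2}-\frac{19}n+\frac{15}{\bar n}+\frac4{n+2}.
\end{aligned}\tag{5}
$$

The series sums to harmonic polylogarithms [15]. We need

$$
H_a=\mathrm{Li}_a(x),\qquad H_{a,b}=\sum_{n>j\ge1}\frac{x^n}{n^aj^b},\qquad \mathcal E_a=\sum_{n\ge1}\frac{E_{n-1}x^n}{n^a}=\zeta_2H_{-a}+2H_{-a,2}.
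$$

Shifting the summation index in Eq. (5) and using $E_n+E_{n-1}=2/n^2$ gives

$$
\boxed{\begin{aligned}
f_1={}&6H_{2,2}-8H_{3,1}-2(1+z)\mathcal E_2+(14-8z)H_{2,1}-(2-z)H_{1,2}-(3+7z)\mathcal E_1\\
&+E+\big[11+(4+2z)\zeta_2\big]H_2-2(1-z)(5-2z)H_{1,1}\\
&-\big[19(1-z)+(10-11z)\zeta_2\big]H_1-17-5\zeta_2 .
\end{aligned}}\tag{6}
$$

Above threshold one takes $x\to x+i0$.

For $x>1$ a series in $z$ is convenient. The Sommerfeld–Watson transformation [16] expresses $f_1$ as minus the sum of the residues of $\pi c_n(-x)^n/\sin\pi n$ at $n=0,-1,-2,\dots$. With $L=\ln x-i\pi$,

$$
\begin{aligned}
f_1={}&\tfrac1{12}L^4+3L^3+\left(2\zeta_2-\tfrac{21}2\right)L^2+(19+11\zeta_2-14\zeta_3)L-17-16\zeta_2+27\zeta_3+24\zeta_4\\
&+z\left[\tfrac16L^4+\tfrac76L^3+11L^2+(25-3\zeta_2+6\zeta_3)L+20-6\zeta_2+11\zeta_3-\tfrac{27}2\zeta_4\right]\\
&+z^2\left[\tfrac{15}4L^2-6L-14+\tfrac{19}2\zeta_2\right]+O(z^3L^2).
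\end{aligned}\tag{7}
$$

To use the $\overline{\rm MS}$ mass at scale $\mu$ throughout Eq. (1), add $[4+3\ln(\mu^2/m_t^2)](4f_0-2xf_0')$ to $f_1$.

## III. Numerics and discussions

We first test Eq. (5) in three limits. None of them is used in its derivation.

*i) Low energy.* The quarks couple to a single combination $\Phi$ of the two doublets. Among two-derivative operators, only $C\,[i\Phi^\dagger D_\mu\Phi+{\rm h.c.}]^2$ generates the vertex. It gives $|\mathcal M_t|=2|C\varsigma|vp^2$ and $\Delta\rho=-2Cv^2$. Hence $|\mathcal M_t|\to|\varsigma|\Delta\rho\,p^2/v$ as $x\to0$.

Equation (5) gives $c_1=-1-2\zeta_2$, and therefore

$$
\Delta\rho=\frac{3m_t^2}{16\pi^2v^2}\left[1-\frac23\left(1+\frac{\pi^2}3\right)\frac{\alpha_s}\pi\right]. \tag{8}
$$

This is the known two-loop result [17].

*ii) Threshold.* At large $n$, all terms of order $1/n$ and $1/n^2$ cancel in Eq. (5), leaving $c_n\simeq(6S_1+8\zeta_2+\frac52)/n^3$. Equivalently, as $z\to1$,

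$$
\frac{{\rm Im}f_1}{{\rm Im}f_0}\to\frac{23}2+8\zeta_2-6\ln(1-z). \tag{9}
$$

In heavy quark effective theory this ratio is a sum of three terms. The heavy–light spectral density contributes $17+8\zeta_2-6\ln(1-z)$ [18]. The matching of the $H^\pm tb$ vertex contributes $-2$ [19]. The third term is the one-loop correction to $t\bar b\to G^+G^0$ at zero bottom momentum. A separate calculation of it gives, in units of $\kappa$:

| Yukawa counterterms | top leg | $G^0$ vertex | $G^+$ vertex | self-energy | box |
|---|---|---|---|---|---|
| $-\frac6\epsilon-8$ | $-\frac3{2\epsilon}-2$ | $\frac4\epsilon+4$ | $\frac4\epsilon+3$ | $-\frac1\epsilon-\frac12$ | $-\frac1\epsilon$ |

The remaining pole is that of the effective current, and the finite part is $-\frac72$. Since $17-2-\frac72=\frac{23}2$, Eq. (9) is reproduced.

*iii) High energy.* The leading logarithms give $f/f_0\to1-\kappa L^2/6$. This is the Sudakov correction for soft quark exchange known from $H\to\gamma\gamma$ [20].

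We now turn to the size of the correction. For the top-induced width we write

$$
\Gamma_{WZ}=\frac{9|\varsigma|^2m_t^8|f_0|^2}{1024\pi^5v^6m_{H^\pm}}\left(1+\frac{\alpha_s}\pi\delta_{WZ}\right),\qquad\delta_{WZ}=\frac23\,{\rm Re}\frac{f_1}{f_0}. \tag{10}
$$

Emission of a single real gluon is forbidden by colour conservation. In the same scheme, the correction to $\Gamma(H^\pm\to tb)$ for $m_b=0$ is [10,21]

$$
\delta_{tb}=\frac43\left[\frac94+2\mathrm{Li}_2(z)+\ln z\ln(1-z)-\left(\frac32-z\right)\ln\frac{1-z}z-\ln(1-z)-\frac{z\ln z}{1-z}\right].
$$

The ratio of the two widths does not depend on $\varsigma$:

$$
R=\frac{\Gamma_{WZ}}{\Gamma_{tb}}=\frac{3m_t^4}{128\pi^4v^4}\,\frac{z|f_0|^2}{(1-z)^2}\left[1+\frac{\alpha_s}\pi(\delta_{WZ}-\delta_{tb})\right]. \tag{11}
$$

It equals the branching ratio when the top coupling dominates both the loop amplitude and the total width.

The table follows from evaluating Eqs. (2) and (7), with two more terms of the series kept in the first row. We take $m_t=172.5$ GeV and $\alpha_s=0.1$.

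| $m_{H^\pm}/m_t$ | $f_0$ | $f_1$ | $\delta_{WZ}$ | $\delta_{tb}$ | $10^4R$, one loop | $10^4R$, two loops |
|---|---|---|---|---|---|---|
| 2 | $1.89+2.00i$ | $-39.6+13.0i$ | $-4.3$ | $3.41$ | 1.95 | 1.47 |
| 3 | $1.61+4.11i$ | $-90.1-22.1i$ | $-8.1$ | $0.32$ | 1.59 | 1.16 |
| 4 | $0.92+5.77i$ | $-124.1-75.8i$ | $-10.8$ | $-1.45$ | 1.41 | 0.99 |
| 6 | $-0.70+8.20i$ | $-155.9-195.4i$ | $-14.7$ | $-3.60$ | 1.15 | 0.75 |

In the four rows the width falls by 14%, 26%, 34% and 47%. The effect does not cancel in $R$, which falls by 25–35%. At the largest mass, terms beyond two loops may be significant.

The neglected terms are of relative order $m_{W,Z}^2/m_t^2$, and they do not vanish for a heavy $H^\pm$. In applications one should keep the full one-loop amplitude [6–9] and multiply its longitudinal top-loop part by $1+\kappa f_1/f_0$. The missing terms are then of order $\alpha_sm_{W,Z}^2/m_t^2$. This prescription does not apply near the $WZ$ threshold, where transverse polarizations matter.

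## IV. Conclusion

We have taken the prediction for $H^\pm\to W^\pm Z$ beyond one loop. Equation (6) gives the QCD correction to the top–bottom loop for any $m_{H^\pm}/m_t$ in the gaugeless limit. It removes the leading ambiguity in the choice of top mass. For charged Higgs masses between about 350 GeV and 1 TeV, it lowers the top-induced branching ratio by a quarter to a third. Finite $m_{W,Z}$ and $m_b$ at two loops, corrections to squark loops, and the $W^\pm\gamma$ mode are not treated here.

## Appendix A: Lagrangian and couplings

In the Higgs basis $\Phi_1=(G^+,(v+h+iG^0)/\sqrt2)$, and $H^+$ is the upper component of $\Phi_2$. The top quark couples to $\Phi=\Phi_1+\varsigma\Phi_2$, so that

$$
\mathcal L\supset\frac{\sqrt2m_t}v\left[(G^++\varsigma H^+)\,\bar tP_Lb+{\rm h.c.}\right]+i\frac{m_t}vG^0\,\bar t\gamma_5t .
$$

From now on $m_t=1$, $\hat l=\gamma\cdot l$ and $\int=\int d^dl/(i\pi^{d/2})$, with the usual $\overline{\rm MS}$ factor. The bottom line has momentum $l$. The top lines have momenta $a=l+p$ and $b=l+q$. Define

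$$
O=-l^2,\quad A=1-a^2,\quad B=1-b^2,\quad \eta=B-A,\quad N=x-\eta,\quad r=B-1,\quad c=r-O.
$$

The scalar products are

$$
\begin{gathered}
2l\cdot k=-N,\qquad 2a\cdot k=2b\cdot k=\eta,\qquad 2l\cdot q=2b\cdot q=-c,\\
2l\cdot a=1-x-O-A,\qquad 2l\cdot b=1-O-B,\qquad 2a\cdot b=2-A-B.
\end{gathered}\tag{A1}
$$

The one-loop function is

$$
f_0=-\int\frac{{\rm Tr}[P_L(\hat a+1)\gamma_5(\hat b+1)P_R\hat l\,]}{OAB}=\int\frac N{OAB}. \tag{A2}
$$

A gluon inserts $-\kappa\int_{l_1}\gamma^\mu\cdots\gamma_\mu/\mathcal G$, where $\mathcal G=-(l_1-l)^2$. A subscript 1 on $O,A,B,\eta$ means $l\to l_1$.

To do the outer integrals we use $b$ as the loop momentum, so that $O=r-c$ and $A=B-\eta$. Since $q$ and $k$ are null, $c^i$ and $\eta^j$ are harmonic polynomials in $b$. Their Euclidean angular average is

$$
\langle c^i\eta^j\rangle=\delta_{ij}\frac{(rx)^i}{i+1},
$$

a special case of the Gegenbauer method [22]. The radial measure is $r\,dr$. Expanding $1/O$ or $1/A$ and resumming gives

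$$
x\int\frac{F(A,B)}O=\int_1^\infty\! dB\int_0^x\!d\eta\,F(B-\eta,B), \tag{A3}
$$

$$
x\int\frac{F(O,B)}A=\int_0^\infty\! dr\int_0^{rx/B}\!dc\,F(r-c,B). \tag{A4}
$$

The expansions converge at small $x$ if $O$ is given a small mass, which can be removed at the end. Equation (A3) applied to (A2) gives Eq. (2).

## Appendix B: QCD contributions to $H^\pm\to W^\pm Z$

For a product $\Pi$ of denominators, let $V_\Pi=\int_{l_1}1/(\mathcal G\,\Pi_1)$. Let $V_\Pi^\mu$ be the same integral with numerator $l_1^\mu$. The two-point functions are

$$
V_O=\frac1\epsilon+2-\ln O,\qquad V_A=\frac1\epsilon+2+\ell_A,\qquad \int_{l_1}\frac{2a_1^\mu}{\mathcal GA_1}=(V_A+h_A)\,a^\mu,
$$

where

$$
\ell_A=\frac{A\ln A}{1-A},\qquad h_A=\frac{1+\ell_A}{1-A},\qquad\sigma_A=3\ell_A+1-h_A,
$$

and similarly for $B$. Contracting the gluon indices, the six diagrams amount to the following replacements in (A2):

$$
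\begin{aligned}
H^+\text{ vertex:}&\quad P_L\to\kappa P_L\big[2V_A+2V_O-2-2(1-x)V_{OA}+2\hat V_{OA}\big],\\
G^+\text{ vertex:}&\quad P_R\to\kappa\big[2V_B+2V_O-2-2V_{OB}+2\hat V_{OB}\big]P_R,\\
G^0\text{ vertex:}&\quad \gamma_5\to\kappa\big[2V_A+2V_B-2-2\hat kV_{AB}\big]\gamma_5,\\
\text{bottom line:}&\quad \hat l\to\kappa(1-V_O)\,\hat l,\\
\text{top lines:}&\quad \hat a+1\to\kappa\Big[\sigma_A-(\hat a+1)\Big(\frac1\epsilon+1+\ell_A+h_A+\frac{2\sigma_A}A\Big)\Big],\quad\text{and }(a,A)\to(b,B).
\end{aligned}
$$

The last line includes the mass counterterm. The Yukawa counterterms add $-3\kappa(3/\epsilon+4)f_0$.

Equalities between contributions to $f_1$ are understood up to constants. A term in which $O$ or $A$ cancels, and which has no explicit $x$, depends only on $k^2$ or $q^2$ and is dropped. Taking the traces with (A1) gives $f_1=I_S+I_{AB}+I_{OB}+I_{OA}$, where

$$
\begin{aligned}
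I_S&=\int\frac{N\left[1-3\ln O+\sigma_A(1-\frac2A)+\sigma_B(1-\frac2B)\right]+\sigma_A(1-B)-\sigma_B(1-x-A)}{OAB},\\
I_{AB}&=2\int\frac{V_{AB}\,(\eta+xB-2x)}{OAB},\\
I_{OB}&=2\int\frac{(B-x)V_{OB}+V_{OB}^\mu\,[(1-O-B)k+xb-Bq]_\mu}{OAB},\\
I_{OA}&=2\int\frac{-(1-x)NV_{OA}+V^\mu_{OA}\,[(1-O)k+xb+Aq-B(a+l)]_\mu}{OAB}.
\end{aligned}
$$

Written over the denominator $\mathcal GO_1A_1OAB$, the numerator of $I_{OA}$ is

$$
\begin{aligned}
&-2x(1-x)+\eta_1(1-x-O-A)+(2x-1)A+(1-x)B\\
&+2OB+A_1(B-A-x)+O_1(A+B)+(x-2B)\mathcal G .
\end{aligned}\tag{B1}
$$

The second line contains only two-point subgraphs and products of one-loop integrals. Put $B_0=\int1/(OA)=1/\epsilon+1+\mathcal B$. The subgraph poles and the products in that line combine into

$$
\frac{4B_0}\epsilon-2B_0^2+\left(B_0-\frac1\epsilon\right)\mathrm{Li}_2(x)=(1+\mathcal B)\,\mathrm{Li}_2(x)-2(1+\mathcal B)^2+\text{const}.
$$

In the first line we exchange $l\leftrightarrow l_1$ wherever $O$ or $A$ cancels. The result is

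$$
f_1=J_{AB}+J_{OB}+J_L+J_S, \tag{B2}
$$

$$
\begin{aligned}
J_{AB}&=I_{AB}-\int\frac{\eta V_{AB}}{OA},& J_{OB}&=I_{OB}+\int\frac{(2x-1-\eta)V_{OB}}{OA},\\
J_L&=x(1-x)(\Lambda_1-2\Lambda_0)+(1-x)K,\qquad& J_S&=3\mathcal B+\mathcal B\,\mathrm{Li}_2(x)-2\mathcal B^2-2T_O+T_A+T_B .
\end{aligned}
$$

Here

$$
\begin{gathered}
\Lambda_j=\int\!\!\int_{l_1}\frac{(\eta_1/x)^j}{\mathcal GO_1A_1OAB},\qquad K=\int\frac{V_{OA}}{OA},\qquad T_O=\int\frac{N\ln O}{OAB},\\
T_A=\int\frac{\sigma_A[N(1-\frac2A)+1-B]+\ell_A(A+3B)}{OAB},\qquad T_B=\int\frac{\sigma_B[N(1-\frac2B)-1+x]}{OAB}.
\end{gathered}
$$

## Appendix C: Two-loop integrals

We write $[F]_n$ for the coefficient of $x^n$, $n\ge1$. We also use $\psi=\zeta_2-S_2$, $P=1-x$, $\lambda=-\ln(1-x)$ and $\lambda_w=-\ln(1-w)$.

### 1. Auxiliary formulas

Let $e(o)=-\ln o/(1-o)$. For $o=(1-t)(1-X)$, expand $e=\sum_je_j(t)X^j$. Multiplying by $1-o$ gives

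$$
te_j+(1-t)e_{j-1}=\frac1j\qquad(j\ge1).
$$

For $X=xt$, changing variable from $t$ to $o$ gives $\int_0^1(1+x-2xt)\,e\,dt=\zeta_2$. These two relations imply, by induction on $j$,

$$
\int_0^1t^je_j\,dt=E_j,\qquad\int_0^1t^{j+1}e_j\,dt=\frac1{(j+1)^2},\qquad\int_0^1t^{j-1}e_j\,dt=\frac1j-jE_j . \tag{C1}
$$

The last induction starts from $\int_0^1e_1\,dt=\zeta_2-1$.

For $o=(1-t)(1-wt)$ we have

$$
-\int_0^1dt\,\ln o\left\{\frac1t,\ \frac w{1-wt},\ \frac w{1+w-wt}\right\}=\left\{\zeta_2+\mathrm{Li}_2(w),\ \mathrm{Li}_2(w)+\lambda_w^2,\ \mathrm{Li}_2(w)\right\}. \tag{C2}
$$

The first two are elementary. The third follows because, by (C1), the first and third add up to $(1+w)E(w)$.

Next,

$$
\int_1^\infty\frac{dB}B\,e(B-\eta)=\frac1{1+\eta}\int_{1-\eta}^\infty dA\,\ln A\left[\frac1{A-1}-\frac1{A+\eta}\right]=E(\eta). \tag{C3}
$$

Indeed, the integral over $A$ equals $\zeta_2$ at $\eta=0$ and has derivative $-2\ln(1-\eta)/\eta$.

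Finally, let $D$ be a denominator with squared mass $M$, and let $\bar D$ be its value at $l=0$. Feynman parameters give

$$
V_{ODD}=\int_0^\infty\frac{d\tau}{(M\tau+\bar D)(\tau D+O)}=\frac{\ln[\bar DD/(MO)]}{\bar DD-MO}. \tag{C4}
$$

For $M=1$ they also give $V_{DD}=e(D)$. Since $k^2=0$, the combination $D_u=B-u\eta$ is a denominator of unit mass, and $1/(AB)=\int_0^1du/D_u^2$.

### 2. The integral $J_{AB}$

Integrating $e(D_u)$ over $u$ gives $\eta V_{AB}=\mathrm{Li}_2(1-A)-\mathrm{Li}_2(1-B)\equiv\widetilde W$. By (A3),

$$
J_{AB}=\int_0^xd\eta\left(\frac2\eta-\frac1x\right)\int_1^\infty dB\;\widetilde W\left[\frac1A-\frac2\eta\left(\frac1A-\frac1B\right)\right].
$$

The $\eta$-derivative of $\int dB\,\widetilde W/B$ is $E(\eta)$, by (C3). For $\int dB\,\widetilde W/A$ we take $A$ as the integration variable. Its $\eta$-derivative is then

$$
\frac{\mathrm{Li}_2(\eta)}{1-\eta}+\int_1^\infty\frac{e(B)\,dB}{B-\eta}=\frac{\zeta_2}{1-\eta}.
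$$

Both integrals vanish at $\eta=0$. Therefore

$$
[J_{AB}]_n=\frac{n+2}{n\bar n}\left[\frac{\zeta_2}n-\frac{2(\zeta_2-E_n)}{\bar n}\right]. \tag{C5}
$$

### 3. The integral $J_{OB}$

Integrating (C4) over the mass gives

$$
V\equiv V_{OB}=\int_1^\infty dM\,\frac{\ln[(r+M)/O]}{M(M+c)}.
$$

Thus $W=cV$ vanishes at $c=0$ and obeys $\partial_OW=-(\ln B)/O-\ln(B/O)/(B-O)$. Set $t=1/B$ and $X=c/r$, so that $O/B=o=(1-t)(1-X)$. Then

$$
\begin{gathered}
W=\ln t\,\ln(1-X)+\mathrm{Li}_2(1-o)-\mathrm{Li}_2(t),\\
\partial_XW=-\frac{\ln t}{1-X}+(1-t)e,\qquad\partial_tW=\frac{\ln o}t+(1-X)e .
\end{gathered}\tag{C6}
$$

Write $V^\mu_{OB}=v_1l^\mu+v_2q^\mu$ and $\nu=\ln O+\ell_B$, where $\ell_B=\ln t/(1-t)$. Contracting with $q$ and $l$ gives

$$
cv_1=-V-\nu,\qquad cv_2=-2Ov_1+OV+1+\ell_B .
$$

It follows that $J_{OB}=\int(\mathcal F_0+x\mathcal F_1)/(OA)$, with

$$
\mathcal F_0=-rV-2Ov_1,\qquad\mathcal F_1=[1+(1-t)X]V+(1-t)(2-X)(v_1-v_2)+t(\ln O-1).
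$$

Explicitly,

$$
\begin{aligned}
\frac{\mathcal F_0}{1-X}&=-\frac W{X(1-X)}+\frac{2tW}{(1-t)X^2}+\frac{2\nu}X,\\
\frac{\mathcal F_1}{t^2(1-X)}&=W\left[\frac2{tX(1-X)}-\frac2{tX^2}-\frac4{(1-t)X^3}\right]-\frac{4\nu}{tX^2}-\frac{2(1+\ell_B)}{tX(1-X)}.
\end{aligned}
$$

In these variables (A4) reads

$$
x\int\frac{\mathcal F}{OA}=\int_0^1\frac{dt}{t^2}\int_0^{xt}\frac{\mathcal F\,dX}{1-X}. \tag{C7}
$$

With $W=\sum_jW_j(t)X^j$, only three moments of $W$ are needed:

$$
\begin{gathered}
m_1=\int_0^1t^{n-1}W_{n+1}\,dt=\frac1{n^2}-E_n,\qquad m_2=\int_0^1\frac{t^nW_{n+2}}{1-t}\,dt=\frac{\psi+\bar nE_n-1/\bar n}{n+2},\\
m_3=\int_0^1t^{n-1}\sum_{j\le n}W_j\,dt=\frac{2S_1}{n^2}-\frac{E_n}n .
\end{gathered}
$$

The first two follow from (C1) and $jW_j=-\ln t+(1-t)e_{j-1}$. The third is the coefficient of $x^n$ in

$$
\int_0^1dt\,W(t,xt)\left[\frac1t+\frac x{1-xt}\right].
$$

By (C1), (C2) and (C6), these two terms have $x$-derivatives $E$ and $\lambda^2/x$. For the second term one first changes variable to $X=xt$. Collecting terms,

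$$
\begin{aligned}
[J_{OB}]_n&=-\left(\frac2n+\frac1{\bar n}\right)m_1+\left(\frac2n-\frac1{\bar n}\right)\left(m_3-2m_2+\frac2{n\bar n}\right)+\frac2n\left(\psi+\frac1{n^2}-\frac1n\right)\\
&=\frac{n-2}{n^2}E_n+\frac{2\psi}{\bar n}+\frac{2(n+2)S_1}{n^3\bar n}+\frac3{n^2\bar n}-\frac2{n^2}.
\end{aligned}\tag{C8}
$$

### 4. The ladder integrals $J_L$

Let $P_u=1-ux$ and introduce a weight $1/(1+\xi\eta/x)$, read as a power series in $\xi$. Using the integral form of (C4) and combining the remaining denominators gives

$$
\mathfrak M(P,P_u,1+\xi)\equiv\int\frac{V_{OD_uD_u}}{OA\,(1+\xi\eta/x)}=\frac1{P_u}\int_0^\infty\!\!\int_0^\infty\frac{\ln(1+P_u/\tau)\,d\tau\,d\tau'}{(1+\xi+\tau+\tau')\,[\tau P_u+\tau'P+(\tau+\tau')^2]}.
$$

Here $k^2=0$ allows $\eta/x$ to be replaced by $1/(1+\tau+\tau')$ after the shift of the loop momentum. At $\xi=0$,

$$
\Lambda_0=\int_0^1du\,\mathfrak M,\qquad\Lambda_1=-\int_0^1du\,\partial_\xi\mathfrak M .
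$$

Rescaling $\tau$ and $\tau'$ shows that $\mathfrak M$ is homogeneous of degree $-2$ in its three arguments. This reflects the dual conformal symmetry of massive ladders [23]. It is therefore enough to know $\mathcal K(w,\xi)=\mathfrak M(1-w,1,1+\xi)$, which is the case $D_u=B$, $x=w$.

In that case, split $1/[A(1+\xi\eta/w)]$ into partial fractions and apply (A4) to each. In the second fraction $w/B$ is replaced by $-\xi$. This gives

$$
\mathcal K(w,\xi)=\int_0^1\frac{dt}{wt+\xi}\int_{(1-t)(1-wt)}^{(1-t)(1+\xi)}\frac{e(o)}o\,do . \tag{C9}
$$

Now change variable from $u$ to $w=1-P/P_u$. With $\xi=(x-w)/P$,

$$
xP\Lambda_0=\int_0^xdw\,\mathcal K,\qquad\mathcal Y\equiv-x^2\Lambda_1=\frac1P\int_0^xdw\,(w+\xi)\,\partial_\xi\mathcal K .
$$

In particular,

$$
x\,(xP\Lambda_0)'=x\mathcal K(x,0)+\mathcal Y. \tag{C10}
$$

Differentiating (C9) at $\xi=0$ gives $[x\mathcal K(x,0)]'=E+\lambda^2/x$.

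For $\partial_\xi\mathcal K$, integrate the double pole by parts in $t$, take partial fractions and use (C2). The result is

$$
\begin{aligned}
(w+\xi)\,\partial_\xi\mathcal K={}&\frac1{1+\xi}\left(\frac1\xi+\frac1{1+w+\xi}\right)\left[\zeta_2+\mathrm{Li}_2\!\left(\frac{w+\xi}{1+\xi}\right)+\frac12\ln^2(1+\xi)\right]\\
&-\frac1\xi\left[\zeta_2+\mathrm{Li}_2(w)+\mathrm{Li}_2\!\left(\frac\xi{1+\xi}\right)\right]+\frac{(1-w)[\mathrm{Li}_2(w)+\lambda_w^2]}{w(1+\xi)}-\frac{\mathrm{Li}_2(w)}{w(1+w+\xi)}.
\end{aligned}
$$

On the integration path, $1+\xi=(1-w)/P$, $w+\xi=x(1+\xi)$ and $1+w+\xi=(1-xw)/P$. With $\omega=\lambda-\lambda_w$,

$$
\mathcal Y=\int_0^xdw\left[\frac{U_1}{x-w}-\frac{xU_2}{1-xw}+\frac{\lambda_w^2}w\right],
$$

$$
U_1=\mathrm{Li}_2(x)-\mathrm{Li}_2(w)-\mathrm{Li}_2\!\left(\frac{x-w}{1-w}\right)+\frac{\omega^2}2,\qquad U_2=\zeta_2+\mathrm{Li}_2(x)+\mathrm{Li}_2(w)+\frac{\omega^2}2 .
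$$

We differentiate the three terms with respect to $x$.

- In the first we hold $x-w$ fixed. We have $U_1|_{w=0}=\lambda^2/2$ and
$$
\frac{(\partial_x+\partial_w)U_1}{x-w}=\left(\frac1x-\frac1P\right)\frac\omega{x-w}-\frac{\lambda_w}{xw}+\frac{2\omega}{P(1-w)}.
$$
Since $\int_0^x\omega\,dw/(x-w)=\mathrm{Li}_2(x)+\lambda^2/2$, the derivative is $\lambda^2/x+[\lambda^2/2-\mathrm{Li}_2(x)]/P$.
- In the second, an integration by parts leaves the boundary term $-2xE/P$ and the integrand $-\omega/[P(1-w)]$. The derivative is $-2xE/P-\lambda^2/(2P)$.
- The third gives $\lambda^2/x$.

Adding these and using (C10),

$$
\mathcal Y'=\frac{2\lambda^2}x+E-\frac{\zeta_2+3\mathrm{Li}_2(x)}P,\qquad\big[x(xP\Lambda_0)'\big]'=\frac{3\lambda^2}x+2E-\frac{\zeta_2+3\mathrm{Li}_2(x)}P .
$$

For $K$, dimensional analysis gives $(xK)'=2\mathfrak M(P,P,1)=2\mathcal K(0,x/P)/P^2$. By (C9) this equals $2[\zeta_2+\mathrm{Li}_2(x)]/P-\lambda^2/x$, in agreement with the known integral $I_{13}$ of Ref. [16].

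The coefficients are therefore

$$
\begin{aligned}
[xP\Lambda_0]_n&=\frac1{n^2}\left(\frac{6S_1}n+\frac1{n^2}-2E_n-\zeta_2-3S_2\right),\\
[xP\Lambda_1]_n&=4S_1\left(\frac1{n^2}-\frac1{\bar n^2}\right)+\frac1{n^3}-E_n\left(\frac1n+\frac1{\bar n}\right)-\frac{\zeta_2+3S_2}{n\bar n},\\
[PK]_n&=2S_1\left(\frac1{n^2}-\frac1{\bar n^2}\right)-\frac{2(\zeta_2+S_2)}{n\bar n}.
\end{aligned}\tag{C11}
$$

### 5. The remaining terms $J_S$

Multiplying the power series gives

$$
\begin{aligned}
[\mathcal B\,\mathrm{Li}_2]_n&=\frac1{n^2}-\frac3{n^3}+\frac{S_2}{n\bar n}+2S_1\left(\frac1{n^2}-\frac1{\bar n^2}\right),\\
[\mathcal B^2]_n&=\frac{4S_1}{n\bar n(n+2)}+\frac2{\bar n(n+2)}-\frac2{n^2\bar n}.
\end{aligned}\tag{C12}
$$

In $T_O$ we replace $N$ by $x-B$ and use (C7), with $\ln O=\ln r+\ln(1-X)$. In $T_B$ we use (A3), with $(1-t)\sigma_B=1+3\ln t+t\ln t/(1-t)$. Then

$$
\begin{aligned}
[T_O]_n&=\frac{1+2/n-2S_1}{n^2\bar n},\\
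[T_B]_n&=\frac{n+2}{n\bar n}\int_0^1t^{n-1}(1-t)\sigma_B\,dt=\frac{n+2}{n\bar n}\left(\frac1n-\frac3{n^2}-\psi\right).
\end{aligned}\tag{C13}
$$

For $T_A$, put $e=e(A)$ and $h=h_A=e-e'-1/A$. Partial fractions give

$$
T_A=\int\frac1O\left\{\frac NB\left[h-\frac{4\ln A-2}A\right]-\frac{3e+h+\ln A}B+h-e\right\}.
$$

By (C3) and direct expansion, the coefficients of $\eta^j$ in the integrals over $B$ are:

| $\dfrac eB$ | $\dfrac hB$ | $\dfrac1{AB}$ | $\dfrac{\ln A}{AB}$ | $\dfrac{\ln A}B$ | $h-e$ |
|---|---|---|---|---|---|
| $E_j$ | $\frac1{j+1}-jE_j$ | $\frac1{j+1}$ | $\frac1{(j+1)^2}-\frac{S_1(j)}{j+1}$ | $-\frac1{j^2}$ | $-\frac1{j(j+1)}$ |

By (A3), terms containing $N$ enter at $j=n-1$ with weight $1/(n\bar n)$. The others enter at $j=n$ with weight $1/\bar n$. Hence

$$
[T_A]_n=\frac1{n\bar n}\left[(n^2-2n-1)E_n-1+\frac2n-\frac6{n^2}+\frac{4S_1}n\right]. \tag{C14}
$$

Inserting (C5), (C8) and (C11)–(C14) into (B2) and taking partial fractions in $n$ gives Eq. (5). For example, at $n=1$ the four terms of (B2) are $3-\frac32\zeta_2$, $2\zeta_2-\frac12$, $-2\zeta_2$ and $-\frac72-\frac12\zeta_2$. Their sum is $c_1=-1-2\zeta_2$.
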